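\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=1.2in,vmargin=1.2in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Div}{Div}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Orbits and subgroups in semiabelian varieties]{An elementary proof of the Bell--Ghioca theorem on orbits and subgroups in semiabelian varieties}
\author{Claude}
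\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the times at which an orbit of a rational self-map of a semiabelian variety lies in a given finitely generated subgroup. Bell and Ghioca proved that these times form finitely many arithmetic progressions together with a set of Banach density zero, and that the latter set can be taken finite when the map is regular. We give a short self-contained proof, which treats all characteristics at once and uses neither the $S$-unit theorem nor any other result from Diophantine approximation.
\end{abstract}

\maketitle

\section{Introduction}

By the theorems of Faltings \cite{Fal} and Vojta \cite{Voj}, which settled the Mordell--Lang conjecture, the points of a finitely generated group lying on a subvariety of a complex semiabelian variety fill out finitely many cosets. The Dynamical Mordell--Lang conjecture (see \cite{book}) puts an orbit in place of the group, and predicts that the visits of the orbit to a subvariety are eventually periodic. Bell and Ghioca \cite{BG} studied the remaining pair among these three objects, an orbit and a finitely generated group.

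Their answer involves the (upper) \emph{Banach density} of a subset $S$ of $\N_0=\{0,1,2,\dots\}$,
\[
\delta(S):=\limsup_{|J|\to\infty}\frac{|S\cap J|}{|J|},
\]
where $J$ runs over the finite intervals of $\N_0$. As usual, the orbit of a point under a rational self-map $\Phi$ is \emph{well-defined} if each of its points lies in the domain of definition of $\Phi$. The purpose of this paper is to give a simpler proof of their theorem.

\begin{thm}[Bell--Ghioca]
\label{thm:main}
Let $K$ be an algebraically closed field, $G$ a semiabelian variety over $K$, and $\Gamma$ a finitely generated subgroup of $G(K)$. Suppose that $\alpha\in G(K)$ has a well-defined orbit under a rational map $\Phi\colon G\dashrightarrow G$, and put
\[
S:=\{n\in\N_0\colon \Phi^n(\alpha)\in\Gamma\}.
\]
\begin{enumerate}
\item[(i)] $S$ is the union of finitely many arithmetic progressions and a set of Banach density zero.
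\item[(ii)] If $\Phi$ is regular, then $S$ is the union of finitely many arithmetic progressions and a finite set.
\end{enumerate}
\end{thm}

Part (ii) already has a short proof in \cite{BG}, and ours is essentially the same. The difficulty lies in part (i). In \cite{BG} it is reduced, by means of an auxiliary dynamical system on a power of $G$ and two enlargements of $\Gamma$, to theorems on the values of a rational function along an orbit. These are due to Bell, Chen and Hossain \cite{BCH} in characteristic zero, and to Bell and Ghioca \cite{BGp} in positive characteristic. In characteristic zero they rest on the $S$-unit theorem \cite{ESS}, and hence on the Subspace Theorem.

We use none of these results, because of three observations. First, a set of positive density supplies as many rational functions with values in $\Gamma$ as we please, while only a fixed number of absolute values have to be controlled. With so many functions available, the triangle inequality can replace the $S$-unit theorem. Second, the recurrence satisfied by the orbit in the abelian quotient of $G$, applied to the orbit itself, lands in the torus, so no auxiliary system or enlargement of $\Gamma$ is needed. Third, taking divisors turns any linear relation among the iterates into a monic one. This replaces the version of Fatou's lemma and the unit theorem of Roquette used in \cite[Section~2]{BCH}.

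Several ideas come from earlier work. The plan of passing from a multiplicative dependence among iterates to a linear recurrence is that of \cite{BCH}, and the use of the recurrence in the abelian quotient is from \cite{BG}. The closest precedent for our key Lemma~\ref{lem:two} is \cite[Lemma~2.1]{BGp}, where two terms of an algebraic relation are matched at a discrete valuation in characteristic $p$. Our point is that matching them up to a bounded factor is enough, and that this can be done at archimedean places too. Such comparisons are familiar from logarithmic limit sets \cite{Ber}, and playing many functions against few places is the principle of Runge's method (see \cite{Lev}). Finally, Lemmas~\ref{lem:pattern} and~\ref{lem:generic} adapt the argument of Bell, Ghioca and Tucker \cite{BGT} for the density version of the Dynamical Mordell--Lang conjecture. All of these steps are proved in full below.

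\begin{example}[see \cite{BCH}]
The exceptional set in (i) can be infinite. For $G=\bG_m$ over $\C$, with $\Phi(z)=z+1$, $\alpha=1$ and $\Gamma=\langle 2\rangle$, one finds $S=\{2^m-1\colon m\in\N_0\}$.
\end{example}

Section~\ref{sec:technical} contains the auxiliary results. Part (ii) of Theorem~\ref{thm:main} is proved in Section~\ref{sec:regular}, and part (i) in Section~\ref{sec:rational}.

\section{Technical background}
\label{sec:technical}

Throughout, ``dense'' means Zariski dense and ``density'' means Banach density. The rank of an abelian group $W$ is $\dim_\Q (W\otimes\Q)$. A subset of $\N_0$ is \emph{eventually periodic} if it is the union of finitely many arithmetic progressions and a finite set. Finite unions and intersections of such sets are eventually periodic.

\subsection{Linear recurrence sequences}

The sequences $u=(u_n)_{n\in\N_0}$ in an abelian group form a $\Z[t]$-module, with $t$ acting as the shift: for $P=\sum_i p_it^i$ we have $(Pu)_n=\sum_i p_iu_{n+i}$.

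\begin{defn}
We call $u$ a \emph{linear recurrence sequence} if $Pu=0$ for some monic $P\in\Z[t]$.
\end{defn}

\begin{remark}
\label{rem:fg}
If the shifts $u,tu,t^2u,\dots$ generate a finitely generated group modulo constant sequences, then $u$ is a linear recurrence sequence. Indeed, some $t^mu$ then differs from an integer combination of the earlier shifts by a constant sequence, and constant sequences are killed by $t-1$.
\end{remark}

The following form of the Skolem--Mahler--Lech theorem appears in both \cite{BCH} and \cite{BG}. We include the proof, with Skolem's classical argument.

\begin{lemma}
\label{lem:SML}
If $u$ is a linear recurrence sequence in an abelian group $H$ and $H'\subseteq H$ is a subgroup, then $\{n\colon u_n\in H'\}$ is eventually periodic.
\end{lemma}

\begin{proof}
Passing to $H/H'$, we may assume that $H'=0$. Since the recurrence is monic, the $u_n$ lie in a finitely generated group, which is a finite direct sum of cyclic groups. Treating each summand separately, we may assume that $H$ is cyclic. If $H$ is finite, then $u$ is eventually periodic by the pigeonhole principle.

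Let $H=\Z$. After dropping finitely many terms, we may assume that $u$ is killed by a monic polynomial with nonzero constant term. Then $u_n=\lambda M^nv$, where $M$ is the companion matrix, $\det M\ne0$, and $\lambda,v$ are integer vectors. Take an odd prime $p\nmid\det M$ and $a\ge1$ with $M^a=\mathrm{Id}+pC$ for an integer matrix $C$. For $0\le j<a$,
\[
u_{an+j}=\sum_{i\ge0}\binom{n}{i}p^i\,\lambda C^iM^jv .
\]
As $p^i/i!\to0$ in $\Q_p$, this is a power series in $n$ converging on $\Z_p$. By Strassmann's theorem \cite[Chapter~4]{Cas}, such a series is zero or has finitely many zeros in $\Z_p$.
\end{proof}

\subsection{Semiabelian varieties}

By definition, $G$ is an extension
\[
0\lra T\lra G\stackrel{\pi}{\lra}A\lra0
\]
of an abelian variety $A$ by a torus $T=\bG_m^N$, where $N\ge0$. We write $G$ additively. Let $G'$ be another semiabelian variety, with torus $T'$ and abelian quotient $A'$. We use three standard facts.
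\begin{enumerate}
\item[(F1)] A rational map from a smooth variety to an abelian variety extends to a morphism \cite[\S3]{Mil}.
\item[(F2)] A morphism $G\to G'$ is a homomorphism plus a constant \cite[\S5.4]{Bri}.
\item[(F3)] The group $\Hom(G,G')$ is finitely generated. (It embeds in the product $\Hom(T,T')\times\Hom(A,A')$; for the second factor see \cite[\S19]{Mum}.)
\end{enumerate}

\subsection{Sets of positive density}

The density $\delta$ is finitely subadditive. Moreover, for $a\ge1$ and $j\ge0$, a set $B$ has positive density if and only if $aB+j$ does.

\begin{lemma}
\label{lem:pattern}
Let $S\subseteq\N_0$ have positive density and let $k\ge1$. There is a $k$-element set $F\subset\N_0$, containing $0$, such that $\{n\colon n+F\subseteq S\}$ has positive density.
\end{lemma}

\begin{proof}
Fix an integer $\ell>k/\delta(S)$, and let $B$ be the set of $n$ for which $[n,n+\ell)$ contains at least $k$ elements of $S$. For every interval $J$, double counting gives
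\[
\ell\,(|S\cap J|-\ell)\le\sum_{n\in J}|S\cap[n,n+\ell)|\le k|J|+\ell\,|B\cap J|.
\]
Hence $\delta(B)\ge\delta(S)-k/\ell>0$. The set $B$ is the union of the sets $\{n\colon n+F\subseteq S\}$ over the $k$-element subsets $F$ of $[0,\ell)$, so one of these has positive density. Finally, replace $F$ by $F-\min F$.
\end{proof}

\subsection{Finitely generated subgroups}

We first recall why finitely many absolute values control a finitely generated multiplicative group.

\begin{lemma}
\label{lem:places}
Let $E\subset K^*$ be a finitely generated group and let $L$ be the subfield it generates. There are absolute values $|\cdot|_1,\dots,|\cdot|_s$ on $L$ such that every subset of $E$ on which all the functions $\log|\cdot|_i$ are bounded is finite.
\end{lemma}

\begin{proof}
Choose finitely many discrete absolute values on $L$ whose common kernel $E_0$ in $E$ has the least possible rank. Every $\gamma\in E_0$ is algebraic over the prime field. Otherwise $L$ would be a finite extension of a rational function field having $\gamma$ as one of its variables, and adding to our list an extension of the $\gamma$-adic absolute value would lower the rank.

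Thus $E_0$ generates a finite field or a number field $L_0$. In the second case, only finitely many places of $L_0$ are nontrivial on $E_0$. Extend each of them to $L$, by embedding $L$ in $\C$ or $\overline{\Q}_p$, and add it to the list.

Suppose all the $\log|\cdot|_i$ are bounded on $\Sigma\subseteq E$. The discrete absolute values take finitely many values on $\Sigma$, so $\Sigma$ meets finitely many cosets $\gamma E_0$. Each set $\gamma^{-1}\Sigma\cap E_0$ lies in a finite field or has bounded height in the number field $L_0$. It is therefore finite, in the second case by Northcott's theorem \cite[Theorem~1.6.8]{BoG}.
\end{proof}

The next lemma is the heart of the proof. It says that, on a variety of dimension $d$, boundedness at one absolute value costs at most $d$ linear conditions.

\begin{lemma}
\label{lem:two}
Let $X$ be an irreducible variety of dimension $d$ over $K$, let $D\subseteq X(K)$ be dense, and let $L\subseteq K$ be a subfield with an absolute value $|\cdot|$. Let $W$ be a free abelian group of finite rank, and let $w\mapsto g_w$ be a homomorphism $W\to K(X)^*$ such that each $g_w$ is defined on $D$ and maps $D$ into $L^*$.

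Then there are a dense subset $D'\subseteq D$ and a subgroup $W'\subseteq W$ with $\rk W'\ge\rk W-d$ such that $\log|g_w|$ is bounded on $D'$ for each $w\in W'$.
\end{lemma}

\begin{proof}
For $D'\subseteq D$, let $W(D')$ be the subgroup of those $w$ for which $\log|g_w|$ is bounded on $D'$. Choose a dense $D'$ for which $W':=W(D')$ has maximal rank. Suppose that $\rk W'<\rk W-d$, and take $w_0,\dots,w_d\in W$ linearly independent modulo $W'$.

The $d+1$ functions $g_{w_0},\dots,g_{w_d}$ are algebraically dependent over $K$. So there are a finite nonempty set $\Omega\subset\Z w_0+\dots+\Z w_d$ and constants $c_w\in K^*$ with
\[
\sum_{w\in\Omega}c_w\,g_w(y)=0\qquad\text{for all }y\in D'.
\]
Applying an $L$-linear map $K\to L$ that does not kill every $c_w$, and discarding zero terms, we may assume that all $c_w$ lie in $L^*$.

At each $y\in D'$ the terms of the sum are nonzero, so there are at least two. Let $w\ne w'$ index the largest and the second largest in absolute value. By the triangle inequality,
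\[
1\le\left|\frac{c_w}{c_{w'}}\,g_{w-w'}(y)\right|\le\#\Omega .
\]
There are finitely many pairs $(w,w')$ and $X$ is irreducible, so a single pair serves for all $y$ in a dense subset $D''\subseteq D'$. Then $W(D'')$ contains both $W'$ and $w-w'$. No nonzero multiple of $w-w'$ lies in $W'$, so this contradicts the maximality of the rank.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} (ii)}
\label{sec:regular}

From now on we write $x_n:=\Phi^n(\alpha)$ and $x:=(x_n)_{n\in\N_0}$. Since the orbit is well-defined, each iterate $\Phi^i$ is a morphism on an open set containing the orbit, and $\Phi^i(x_n)=x_{n+i}$. This holds whether or not $\Phi$ is dominant.

\begin{lemma}
\label{lem:rec}
The sequence $(\pi(x_n))_n$ is a linear recurrence sequence. If $\Phi$ is regular, then so is $x$.
\end{lemma}

\begin{proof}
By (F1), the maps $\pi\circ\Phi^i$ extend to morphisms $G\to A$. By (F2) and (F3), they generate a finitely generated group modulo constant maps. Evaluating them along the orbit gives the shifts of $(\pi(x_n))_n$, so Remark~\ref{rem:fg} applies. If $\Phi$ is regular, the same argument applies to the morphisms $\Phi^i\colon G\to G$.
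\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (ii)]
By Lemma~\ref{lem:rec}, we may apply Lemma~\ref{lem:SML} to the sequence $x$ and the subgroup $\Gamma\subseteq G(K)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} (i)}
\label{sec:rational}

We begin by splitting the orbit along arithmetic progressions. Call a sequence $(y_n)$ in $G(K)$ \emph{weakly generic} if its Zariski closure is irreducible and $\{y_n\colon n\in B\}$ is dense in this closure for every set $B$ of positive density.

\begin{lemma}
\label{lem:generic}
There are $a\ge1$ and $b\ge0$ such that $(x_{an+j})_n$ is weakly generic for every $j\ge b$.
\end{lemma}

\begin{proof}
Among the closed sets $Y\subseteq G$ for which $\{n\colon x_n\in Y\}$ has positive density, choose one of least dimension. Passing to a component, we may assume that $Y$ is irreducible. Minimality has the following consequence.
\begin{enumerate}
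\item[$(*)$] If $\delta(B)>0$ and $\{x_n\colon n\in B\}$ lies in an irreducible closed set $Z$ with $\dim Z\le\dim Y$, then it is dense in $Z$.
\end{enumerate}
By Lemma~\ref{lem:pattern} with $k=2$, there is $a\ge1$ such that $x_n,x_{n+a}\in Y$ for all $n$ in a set of positive density. These points $x_n$ are dense in $Y$ by $(*)$, so $\Phi^a$ maps $Y$ into $Y$ wherever it is defined. Fix $b$ with $x_b\in Y$; then $x_{an+b}\in Y$ for all $n$.

For $j\ge b$, the points $x_{an+j}$ lie in the closure $Z$ of the image of $Y$ under $\Phi^{j-b}$. This set is irreducible of dimension at most $\dim Y$. Applying $(*)$ to $Z$ and the sets $aB+j$ with $\delta(B)>0$ finishes the proof.
\end{proof}

The theorem will follow from the next statement, which is proved in Sections~\ref{subsec:setup}--\ref{subsec:monic}.

\begin{prop}
\label{prop:main}
If $x$ is weakly generic and $S$ has positive density, then $x$ is a linear recurrence sequence.
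\end{prop}

\subsection{General setup}
\label{subsec:setup}

Let $X$ be the closure of the orbit and let $d=\dim X$. By Lemma~\ref{lem:rec}, some monic $Q\in\Z[t]$ kills $(\pi(x_n))_n$. For $P=\sum_ip_it^i$ in the ideal $(Q)$, consider the rational map
\[
f_P:=\sum_ip_i\,\Phi^i|_X\colon X\dashrightarrow G .
\]
It is defined at each $x_n$, where its value is $(Px)_n\in T(K)$. As the orbit is dense in $X$, the map $f_P$ takes values in $T$, and it is constant if and only if the sequence $Px$ is constant. Its coordinates $f_{P,1},\dots,f_{P,N}$ define homomorphisms $P\mapsto f_{P,j}$ from the additive group $(Q)$ to $K(X)^*$.

\subsection{A linear relation}
\label{subsec:relation}

We show that $P_0x$ is constant for some nonzero $P_0\in(Q)$.

The group $\Gamma\cap T(K)$ is finitely generated, so it lies in $E^N$ for a finitely generated group $E\subset K^*$. Take $L$ and $|\cdot|_1,\dots,|\cdot|_s$ from Lemma~\ref{lem:places}, and then take $F$ from Lemma~\ref{lem:pattern} with
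\[
k=\deg Q+sNd+1 .
\]
Since $x$ is weakly generic, the set $D:=\{x_n\colon n+F\subseteq S\}$ is dense in $X$.

Let $W$ be the group of polynomials in $(Q)$ that involve only the monomials $t^i$ with $i\in F$. It is the kernel of a homomorphism $\Z^k\to\Z[t]/(Q)\cong\Z^{\deg Q}$, so $\rk W>sNd$. For $P\in W$ and $n+F\subseteq S$, the point $(Px)_n$ is an integer combination of elements of $\Gamma$. Hence
\[
f_P(D)\subseteq\Gamma\cap T(K)\subseteq E^N\qquad\text{for all }P\in W.
\]

Apply Lemma~\ref{lem:two} once for each of the $sN$ pairs $(i,j)$, to the absolute value $|\cdot|_i$ and the homomorphism $P\mapsto f_{P,j}$, each time starting from the dense set and the subgroup produced by the previous step. The rank drops by at most $sNd$ in total. We are left with a dense set $D'\subseteq D$ and a nonzero $P_0\in W$ such that all the functions $\log|f_{P_0,j}|_i$ are bounded on $D'$. By Lemma~\ref{lem:places}, the set $f_{P_0}(D')$ is finite. Since $X$ is irreducible, $f_{P_0}$ is constant, and so is $P_0x$.

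\subsection{A linear recurrence relation}
\label{subsec:monic}

It remains to replace $P_0$ by a monic polynomial. The set $I:=\{P\in(Q)\colon Px\text{ is constant}\}$ is an ideal of $\Z[t]$ containing $P_0\ne0$, so the group $(Q)/I$ has finite rank.

Let $\widetilde X$ be a normal projective variety birational to $X$. A nonzero rational function on $\widetilde X$ has trivial divisor exactly when it is constant. Therefore
\[
P\longmapsto(\dv f_{P,1},\dots,\dv f_{P,N})
\]
embeds $(Q)/I$ in the free abelian group $\Div(\widetilde X)^N$. A finite rank subgroup of a free abelian group involves only finitely many basis elements, so $(Q)/I$ is finitely generated.

But $(Q)/I$ is isomorphic to the group generated by the shifts of $Qx$ modulo constant sequences. By Remark~\ref{rem:fg}, $Qx$ is a linear recurrence sequence. Since $Q$ is monic, so is $x$. This proves Proposition~\ref{prop:main}. \qed

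\subsection{Conclusion of the proof of Theorem~\ref{thm:main} (i)}

Take $a$ and $b$ from Lemma~\ref{lem:generic}, and put $S_j:=\{n\colon x_{an+j}\in\Gamma\}$ for $b\le j<a+b$. The sequence $(x_{an+j})_n$ is the orbit of $x_j$ under $\Phi^a$, and it is well-defined and weakly generic. By Proposition~\ref{prop:main} and Lemma~\ref{lem:SML}, each $S_j$ either has density zero or is eventually periodic. The same then holds for $aS_j+j$, and the theorem follows from
\[
S=\bigl(S\cap[0,b)\bigr)\cup\bigcup_{j=b}^{a+b-1}(aS_j+j).
\]
\qed

\end{document}
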